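\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dini}{\operatorname{Dini}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\newcommand{\mes}[1]{\, dH^{n-1}\mres #1}
\newcommand{\wg}{\omega_{g,0}}
\newcommand{\wpsi}{\omega_{\nabla\psi,0}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Lipschitz regularity across Dini interfaces]
{A short proof of Lipschitz regularity for Poisson equations with measures on
$C^{1,\dini}$ interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
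\keywords{Poisson's equation, surface measures, single layer potential, Dini condition.}
\subjclass[2020]{Primary: 35B65. Secondary: 31B10, 35J05.}

\begin{abstract}
We give a short proof of a theorem of Erneta and Soria-Carro: a $C^{0,\dini}$
density on a $C^{1,\dini}$ interface produces a Lipschitz solution of Poisson's
equation. In the integral representing the gradient, we add the contributions of
two opposite points of the interface and apply the mean value theorem in one
variable. The same inequality leads to their pointwise estimates on the
interface without any iteration. All results hold in every dimension $n\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$, let $\Omega\subset\R^n$ be a bounded domain with smooth boundary,
and let $\Gamma$ be the boundary of a subdomain $\Omega^+\Subset\Omega$. Given a
density $g$ on $\Gamma$, we study the problem
\begin{equation}\label{eq:main}
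\begin{cases}
\Delta u = g\mes{\Gamma} & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega.
\end{cases}
\end{equation}
The solution is harmonic in $\Omega^+$ and in
$\Omega^-=\Omega\setminus\overline{\Omega^+}$, and formally its normal derivative
jumps by $g$ across $\Gamma$. Lipschitz continuity is therefore the most that one
can expect in $\Omega$.

For $\Gamma\in C^{1,\alpha}$ and $g\in C^{0,\alpha}$, this regularity belongs to
the classical theory of the single layer potential; see Kellogg~\cite{K},
G\"unter~\cite{G}, Miranda~\cite{Mi}, and \cite[Theorem~4.17]{DLM}. Proofs by PDE
methods were found by Caffarelli, Soria-Carro, and Stinga~\cite{CSCS} and by
M\"uller~\cite{Mu}. Erneta and Soria-Carro~\cite{ES} proved it for $n\geq 3$ under
Dini conditions on $\Gamma$ and $g$. They also showed that it can fail for a $C^1$
interface or a continuous density.

We know of three approaches to the Dini case. In~\cite{ES}, the solution is
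compared with that of a flat problem through the Green's function of a ball, and
the comparison is iterated over all scales. Dong~\cite{D} solves an auxiliary
Neumann problem, controls its solution by a Campanato iteration, and then invokes
the theory of systems with coefficients of piecewise Dini mean oscillation.
Finally, the gradient of the single layer potential can be written as a
Cauchy--Clifford integral, as in the work of Mitrea, Mitrea, and
Verdera~\cite{MMV}. One can then apply the Plemelj--Privalov theorem for Dini
moduli on Ahlfors regular domains, due to Mar\'in, Martell, Mitrea, and
Mitrea~\cite[Theorem~1.3]{MMMM}.

Our purpose is to obtain the main theorem of~\cite{ES} from a single calculus
inequality. The function spaces in the statements are defined in
Section~\ref{sec:prelim}.

\begin{thm}[Lipschitz regularity]\label{thm1}
Suppose that the interface $\Gamma$ is $C^{1,\dini}$ and that
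$g\in C^{0,\dini}(\Gamma)$. Then the weak solution $u$ of~\eqref{eq:main} belongs
to $C^{0,1}(\overline\Omega)$, and
\[
\|u\|_{C^{0,1}(\overline\Omega)}\leq C\|g\|_{C^{0,\dini}(\Gamma)}
\]
with $C=C(n,\Omega,\Gamma)$.
\end{thm}

In~\cite{ES}, Theorem~\ref{thm1} is deduced from the following result, in which
the Dini conditions are imposed at one point only. Our proof of
Theorem~\ref{thm1} does not use it, but the same inequality gives it a direct
proof as well.

\begin{thm}[Pointwise estimates on $\Gamma$]\label{thm2}
Let $\psi\in C^1(\R^{n-1})$ satisfy $\psi(0)=0$ and $\nabla\psi(0)=0$, and set
\[
\Gamma=\{x\in B_1: x_n=\psi(x')\},\qquad
\Omega^\pm=\{x\in B_1:\pm(x_n-\psi(x'))>0\}.
\]
Suppose that $\Gamma$ is $C^{1,\dini}(0)$, that $g\in C^{0,\dini}(0)$, and that
$u\in C(B_1)\cap L^\infty(B_1)$ solves $\Delta u=g\mes{\Gamma}$ in $B_1$ in the
sense of distributions. Then there are $a^\pm\in\R^n$ and $b\in\R$, with
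$a^+-a^-=g(0)e_n$, such that
\begin{equation}\label{eq:expansion}
\sup_{x\in\Omega^\pm\cap B_r}|u(x)-a^\pm\cdot x-b|\leq r\sigma(r)
\qquad\text{for }0<r\leq R,
\end{equation}
and
\begin{equation}\label{eq:coeff}
R|a^+|+R|a^-|+|b|\leq C(n)\left(\|u\|_{L^\infty(B_R)}+R|g(0)|
+R\int_0^R\frac{\wg(s)}{s}\,ds\right).
\end{equation}
The radius $R\in(0,1]$ is determined by $\wpsi$. The function $\sigma$ is
determined by $n$, $\|u\|_{L^\infty(B_1)}$, $|g(0)|$, $\wpsi$, and $\wg$, and it
tends to $0$ as $r\to0$.
\end{thm}

For $n=2$, the argument in~\cite{ES} requires the stronger condition
$\int_0 \omega(s)|\log s|\,\frac{ds}{s}<\infty$ on both moduli. Here the Dini
condition suffices. The two corollaries in~\cite{ES} also follow.

\begin{cor}[Regularity from each side]\label{cor}
Let $u$ be the weak solution of~\eqref{eq:main}, and let $u^\pm$ be its
restrictions to $\overline{\Omega^\pm}$. If $\Gamma$ is $C^{1,\dini}(x_0)$ and
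$g\in C^{0,\dini}(x_0)$, then both $u^\pm$ are differentiable at $x_0$. Under the
hypotheses of Theorem~\ref{thm1}, we have $u^\pm\in C^1(\overline{\Omega^\pm})$.
\end{cor}

The idea is the following. Up to a harmonic term, $\nabla u(x)$ is the integral
over $\Gamma$ of $K(x-y)g(y)$, where $K$ is the gradient of the fundamental
solution. Write $\Gamma$ locally as the graph of $\psi$, with $x=(0,t)$, and add
the contributions of the points lying over $h$ and $-h$. Since $K$ is odd, the sum
of the two kernels is a difference of two values of $K$ \emph{on the same vertical
line}, at distance $|2t-\psi(h)-\psi(-h)|$ from each other. The mean value theorem
bounds this difference by a quantity whose integral over $\{|h|>|t|\}$ is bounded
uniformly in $t$. On $\{|h|\leq|t|\}$ no cancellation is needed.

\begin{rem}\label{rem:credit}
The ingredients are classical, and what we claim is the economy of the argument.
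Pairing $h$ with $-h$ is the device behind Dini's test for conjugate Fourier
series~\cite[Chapter~II]{Z}. The closest earlier arguments are those for H\"older
data in \cite[Chapter~VI]{K} and~\cite{G}, from which we take the choice of
coordinates along a normal line. The role of the oddness of the kernel is well
known from Miranda's theorem~\cite{Mi,DLM}; see also the direct bound for
truncated integrals in \cite[Theorem~3.3]{L}. Compared with the classical proofs,
the pairing treats normal and tangential derivatives at once, and the Lipschitz
estimate needs no model potential, whether of a flat disc or of a constant
density. Compared with~\cite{MMV,MMMM}, it needs no integral identity on $\Gamma$
and no Clifford algebra. For Theorem~\ref{thm2} we do subtract a flat solution, as
in~\cite{CSCS,ES}, but only once. We then expand the kernel away from its pole, a
standard step in pointwise regularity theory (see~\cite{CZ}).
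\end{rem}

Section~\ref{sec:prelim} fixes the definitions and lists the textbook facts that
we use. Section~\ref{sec:key} contains the pairing inequality, and
Section~\ref{sec:proofs} derives the three results above from it.

\section{Preliminaries}\label{sec:prelim}

Points of $\R^n$ are written $x=(x',x_n)$. The open balls of radius $r$ about the
origin in $\R^n$ and $\R^{n-1}$ are $B_r$ and $B_r'$. Unless we say otherwise, $C$
denotes a constant that depends only on $n$. Our definitions follow~\cite{ES}. A
\emph{Dini function} is a nondecreasing function $\omega\geq0$ such that
$\omega(s)/s$ is integrable near $s=0$.

\begin{defn}
For a bounded Borel function $g$ on $\Gamma$ and $x_0\in\Gamma$, let
\[
\omega_{g,x_0}(r)=\sup_{x\in\Gamma\cap B_r(x_0)}|g(x)-g(x_0)|,\qquad
\omega_g=\sup_{x_0\in\Gamma}\omega_{g,x_0}.
\]
We write $g\in C^{0,\dini}(x_0)$ if $\omega_{g,x_0}$ is a Dini function, and
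$g\in C^{0,\dini}(\Gamma)$ if $\omega_g$ is one. We set
\[
\|g\|_{C^{0,\dini}(\Gamma)}=\|g\|_{L^\infty(\Gamma)}
+\int_0^1\frac{\omega_g(s)}{s}\,ds .
\]
Any other fixed upper limit of integration gives an equivalent norm.
\end{defn}

\begin{defn}
Let $\Gamma$ be a $C^1$ hypersurface. A \emph{chart of radius $r_0$ at
$x_0\in\Gamma$} is a system of orthonormal coordinates with origin $x_0$ in which
\[
\Gamma\cap B_{r_0}=\{x\in B_{r_0}:x_n=\psi(x')\},\qquad
\psi\in C^1(\R^{n-1}),\quad \psi(0)=0,\quad\nabla\psi(0)=0.
\]
For $r\leq r_0$, let
$\omega_{\nabla\psi,x_0}(r)=\sup_{x\in\Gamma\cap B_r}|\nabla\psi(x')|$. The surface
is $C^{1,\dini}(x_0)$ if it has a chart at $x_0$ for which this is a Dini function.
It is $C^{1,\dini}$ if it has charts of a common radius $r_0$ at all of its points
and $\omega_\Gamma=\sup_{x_0\in\Gamma}\omega_{\nabla\psi,x_0}$ is a Dini function.
\end{defn}

A \emph{weak solution} of~\eqref{eq:main} is a function $u\in C(\overline\Omega)$
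that vanishes on $\partial\Omega$ and satisfies the equation in the sense of
distributions. It is unique by Weyl's lemma and the maximum principle.

Let $\Phi$ be the radial fundamental solution, $\Delta\Phi=\delta_0$. Its gradient
\[
K(x)=\nabla\Phi(x)=\frac{1}{H^{n-1}(\partial B_1)}\,\frac{x}{|x|^n}
\]
is odd, and $|D^jK(x)|\leq C|x|^{1-n-j}$ for $j=0,1,2$. Besides the interior
estimates for harmonic functions, we use two standard facts. Neither involves the
regularity of $\Gamma$ or $g$.

\begin{itemize}
\item[(A)] If $\mu$ is a finite signed measure with compact support, then
$\Phi*\mu\in W^{1,1}_{\rm loc}(\R^n)$ and $\Delta(\Phi*\mu)=\mu$. Off the support
of $\mu$, this function is smooth and can be differentiated under the integral
sign. (Use $\Phi\in W^{1,1}_{\rm loc}$ and Fubini's theorem.)
\item[(B)] For $\varphi\in C_c^3(\R^n)$, the harmonic function in $\Omega$ with
boundary values $\varphi$ belongs to $C^{2}(\overline\Omega)$, and its Lipschitz
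norm is at most $C(n,\Omega)\|\varphi\|_{C^3}$; see
\cite[Theorems~6.6 and~6.14]{GT}.
\end{itemize}

\section{A cancellation estimate}\label{sec:key}

Fix a chart of radius $R$ at $0\in\Gamma$ with $\wpsi(R)\leq1$, and a number $M$
such that $|g|\leq M$ on $\Gamma\cap B_{R/2}$. Let $\rho=R/4$. For $h\in B'_\rho$
and $0<s\leq\rho$, set
\[
Y(h)=(h,\psi(h)),\qquad f(h)=g(Y(h))\sqrt{1+|\nabla\psi(h)|^2},\qquad
\omega(s)=\wg(2s)+M\wpsi(2s).
\]
For $h\neq0$, the curve $\tau\mapsto Y(\tau h)$, $0\leq\tau\leq1$, has speed at most
$\sqrt2|h|$ as long as it stays in $B_R$. Hence it lies in $\Gamma\cap B_{2|h|}$,
and $|\nabla\psi(\tau h)|\leq\wpsi(2|h|)\leq 1$. Since $\sqrt{1+a^2}\leq1+a$ for
$a\geq0$, we obtain
\begin{equation}\label{eq:data}
|f(h)|\leq2M,\qquad |f(h)-g(0)|\leq\omega(|h|),\qquad
M|\psi(h)|\leq|h|\,\omega(|h|).
\end{equation}
At a point $x=te_n$, the substitution $y=Y(h)$ turns $K(x-y)g(y)\,dH^{n-1}(y)$ into
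$F_t(h)\,dh$, where
\[
F_t(h)=K\big(-h,\,t-\psi(h)\big)f(h).
\]

\begin{lem}\label{lem:key}
For all $t\in\R$ and $0<|h|<\rho$,
\[
|F_t(h)+F_t(-h)|\leq
C\left(\frac{M|t|}{|h|^n}+\frac{\omega(|h|)}{|h|^{n-1}}\right).
\]
\end{lem}

\begin{proof}
The function $k(s)=K(-h,s)$ satisfies $|k|\leq C|h|^{1-n}$ and $|k'|\leq C|h|^{-n}$
on $\R$. Since $K$ is odd,
\[
F_t(h)+F_t(-h)=k\big(t-\psi(h)\big)f(h)-k\big(\psi(-h)-t\big)f(-h).
\]
By the mean value theorem,
\begin{equation}\label{eq:pair}
|F_t(h)+F_t(-h)|\leq C|f(h)|\,\frac{|2t-\psi(h)-\psi(-h)|}{|h|^n}
+C\,\frac{|f(h)-f(-h)|}{|h|^{n-1}},
\end{equation}
and we conclude by~\eqref{eq:data}.
\end{proof}

\begin{rem}
Apart from the size of $f$, inequality~\eqref{eq:pair} involves only the even part
of $\psi$ and the odd part of $f$. These are the two features behind the
counterexamples in \cite[Section~3]{ES}. The first is the even graph
$\psi(h)=|h|/|\log|h||$. The second is the density equal to $1/|\log h_1|$ for
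$h_1>0$ and to $0$ for $h_1\leq0$.
\end{rem}

\section{Proofs of main results}\label{sec:proofs}

We begin with the Lipschitz estimate.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $M=\|g\|_{L^\infty(\Gamma)}$, fix $0<R\leq\min\{r_0,1\}$ with
$\omega_\Gamma(R)\leq1$, and let $\rho=R/4$. Let $v=\Phi*(g\mes{\Gamma})$. For
$x\in\R^n\setminus\Gamma$ we estimate
\[
\nabla v(x)=\int_\Gamma K(x-y)g(y)\,dH^{n-1}(y).
\]
In the chart at a point of $\Gamma$ nearest to $x$, we have $x=te_n$ with
$|t|=\dist(x,\Gamma)$. We divide $\Gamma$ into three parts.
\begin{itemize}
\item If $y\notin Y(B'_\rho)$, then $\rho\leq|y|\leq|x-y|+|t|\leq2|x-y|$. These
points contribute at most $CM\rho^{1-n}H^{n-1}(\Gamma)$.
\item If $y=Y(h)$ with $h\in B'_\rho$ and $|h|\leq|t|$, then
$|F_t(h)|\leq CM|t|^{1-n}$ because $|x-y|\geq|t|$. These points contribute at most
$CM$.
\item The remaining points lie over the symmetric, possibly empty, annulus
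$A=\{|t|<|h|<\rho\}$. By Lemma~\ref{lem:key} and polar coordinates,
\[
\left|\int_AF_t(h)\,dh\right|
=\frac12\left|\int_A\big(F_t(h)+F_t(-h)\big)\,dh\right|
\leq CM|t|\int_{|t|}^\infty\frac{ds}{s^2}+C\int_0^\rho\frac{\omega(s)}{s}\,ds .
\]
\end{itemize}
Adding the three bounds gives
\[
|\nabla v(x)|\leq CM\left(1+\frac{H^{n-1}(\Gamma)}{R^{n-1}}
+\int_0^R\frac{\omega_\Gamma(s)}{s}\,ds\right)+C\int_0^R\frac{\omega_g(s)}{s}\,ds
\leq C(n,\Gamma)\|g\|_{C^{0,\dini}(\Gamma)}.
\]
By (A), $v\in W^{1,1}_{\rm loc}(\R^n)$, and $\Gamma$ has Lebesgue measure zero.
Hence $v$ has a representative that is Lipschitz on $\R^n$ with this constant.

The function $u-v$ is then continuous on $\overline\Omega$, and it is harmonic in
$\Omega$ by Weyl's lemma. Fix $\eta\in C_c^\infty(\R^n\setminus\Gamma)$ with
$\eta=1$ on $\partial\Omega$. The boundary values of $u-v$ are those of $-\eta v$,
and $\|\eta v\|_{C^3}\leq C(n,\Omega,\Gamma)M$. By (B), the Lipschitz norm of $u-v$
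is at most $C(n,\Omega,\Gamma)M$. This bounds the Lipschitz constant of $u$, and
also $\|u\|_{L^\infty(\Omega)}$, since $u=0$ on $\partial\Omega$.
\end{proof}

For the pointwise result we need a H\"older bound for $\Phi$, valid for all
$n\geq2$. If $0<|P|\leq|Q|$, the Cauchy--Schwarz inequality gives
\[
|\Phi(P)-\Phi(Q)|\leq C\int_{|P|}^{|Q|}s^{1-n}\,ds\leq C|P-Q|^{1/2}|P|^{3/2-n}.
\]
Thus, for all $P,Q\in\R^n$ with $P',Q'\neq0$,
\begin{equation}\label{eq:holder}
|\Phi(P)-\Phi(Q)|\leq C|P-Q|^{1/2}\big(|P'|^{3/2-n}+|Q'|^{3/2-n}\big).
\end{equation}
The singularity on the right is locally integrable in $\R^{n-1}$:
\begin{equation}\label{eq:weak}
\int_{B'_s}|z'-h|^{3/2-n}\,dh\leq Cs^{1/2}\qquad\text{for }|z'|\leq s.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Choose $R\in(0,1]$ with $\wpsi(R)\leq1$ and $\int_0^R\wpsi(s)\frac{ds}{s}\leq1$.
Replacing $u$, $\psi$, $g$ by $u(R\,\cdot)/R$, $\psi(R\,\cdot)/R$, $g(R\,\cdot)$, we
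may assume that $R=1$. We use the notation of Section~\ref{sec:key} with
$\rho=1/4$ and
\[
M=\|u\|_{L^\infty(B_1)}+|g(0)|+2\int_0^1\frac{\wg(s)}{s}\,ds .
\]
This choice is allowed because $\wg(1/2)\log2\leq\int_{1/2}^1\wg(s)\frac{ds}{s}$.
Note that $\omega\leq3M$ on $(0,\rho]$ and that
$\int_0^\rho\omega(s)\frac{ds}{s}\leq2M$.

\medskip
\noindent\textbf{Step 1:} \textit{Subtracting the flat solution.}
Write $\bar h=(h,0)$ and define
\[
E(x,h)=\Phi(x-Y(h))f(h)-\Phi(x-\bar h)g(0),\qquad
w(x)=\int_{B'_\rho}E(x,h)\,dh .
\]
Since $|\Phi(P)|\leq C|P'|^{3/2-n}$ for $|P|\leq1$, estimate~\eqref{eq:weak} gives
$|w|\leq CM$ in $B_\rho$. By~\eqref{eq:holder} and~\eqref{eq:weak}, $w$ is
continuous there. By (A) and the identity
$\Delta|x_n|=2\mes{\{x_n=0\}}$, we have
\begin{equation}\label{eq:decomp}
u=\tfrac12g(0)|x_n|+w+q\quad\text{in }B_\rho,
\qquad\text{with $q$ harmonic and }|q|\leq CM.
\end{equation}
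By Lemma~\ref{lem:key} with $t=0$, the integral
\[
p=\frac12\int_{B'_\rho}\big(F_0(h)+F_0(-h)\big)\,dh
\]
converges absolutely, and $|p|\leq CM$. We show that $w$ is differentiable at $0$
with gradient $p$. Fix $x$ and $r$ with $|x|<r\leq1/8$.

\medskip
\noindent\textbf{Step 2:} \textit{The annulus $A=\{2r<|h|<\rho\}$.}
For $h\in A$ and $|z|\leq r$, the vertical segment from $z-Y(h)$ to $z-\bar h$ is at
distance at least $|h|/2$ from the origin. The mean value theorem
and~\eqref{eq:data} give
\[
|D_z^2E(z,h)|\leq C\frac{|f(h)-g(0)|}{|h|^n}+C\frac{M|\psi(h)|}{|h|^{n+1}}
\leq C\frac{\omega(|h|)}{|h|^n}.
\]
Moreover, $\nabla_zE(0,h)=F_0(h)+g(0)K(\bar h)$, and the last term is odd in $h$.
By Lemma~\ref{lem:key}, $\int_A\nabla_zE(0,h)\,dh$ therefore differs from $p$ by at
most $C\int_0^{2r}\omega(s)\frac{ds}{s}$. Taylor's formula now yields
\begin{equation}\label{eq:far}
\left|\int_A\big(E(x,h)-E(0,h)\big)\,dh-p\cdot x\right|
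\leq Cr\int_0^{2r}\frac{\omega(s)}{s}\,ds
+Cr^2\int_{2r}^\rho\frac{\omega(s)}{s^2}\,ds .
\end{equation}

\medskip
\noindent\textbf{Step 3:} \textit{The ball $B'_{2r}$.}
With $Y=Y(h)$, we write
\begin{align*}
E(x,h)-E(0,h)={}&\big(f(h)-g(0)\big)\big[\Phi(x-Y)-\Phi(-Y)\big]\\
&+g(0)\big[\Phi(x-Y)-\Phi(x-\bar h)\big]-g(0)\big[\Phi(-Y)-\Phi(-\bar h)\big]
\end{align*}
and apply~\eqref{eq:holder} to each square bracket. By~\eqref{eq:data} and the
bound $\omega\leq3M$, both $|f(h)-g(0)|\,|x|^{1/2}$ and $|g(0)|\,|\psi(h)|^{1/2}$
are at most $C\sqrt{rM\omega(2r)}$. Hence, by~\eqref{eq:weak},
\begin{equation}\label{eq:near}
\begin{split}
\int_{B'_{2r}}|E(x,h)-E(0,h)|\,dh
&\leq C\sqrt{rM\omega(2r)}\int_{B'_{2r}}\big(|x'-h|^{3/2-n}+|h|^{3/2-n}\big)\,dh\\
&\leq Cr\sqrt{M\omega(2r)} .
\end{split}
\end{equation}

\medskip
\noindent\textbf{Step 4:} \textit{Conclusion.}
Set $b=u(0)$ and $a^\pm=p+\nabla q(0)\pm\frac12g(0)e_n$. Then $a^+-a^-=g(0)e_n$ and
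$|a^\pm|+|b|\leq CM$, which is~\eqref{eq:coeff}. By~\eqref{eq:decomp},
\[
u(x)-a^\pm\cdot x-b=\big[w(x)-w(0)-p\cdot x\big]
+\big[q(x)-q(0)-\nabla q(0)\cdot x\big]+\tfrac12g(0)\big(|x_n|\mp x_n\big).
\]
The first bracket is controlled by~\eqref{eq:far} and~\eqref{eq:near}. The second
is at most $CMr^2$ in absolute value, by interior estimates. For $x\in\Omega^\pm$,
the last term vanishes unless $|x_n|\leq|\psi(x')|$, so by~\eqref{eq:data} its
absolute value is at most $r\omega(r)\leq r\sqrt{3M\omega(2r)}$. This
proves~\eqref{eq:expansion} for $r\leq1/8$, with
\[
\sigma(r)=C\left(Mr+\sqrt{M\omega(2r)}
+\int_0^{1/4}\min\Big\{1,\frac rs\Big\}\frac{\omega(s)}{s}\,ds\right).
\]
By dominated convergence, $\sigma(r)\to0$ as $r\to0$. For $1/8<r\leq1$ we take
$\sigma(r)=CM$.

Finally, the proof of~\eqref{eq:expansion} is unchanged if $M$ is increased, or if
$\wg$ and $\wpsi$ are replaced throughout by larger Dini functions. In particular,
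after undoing the scaling, $\sigma$ can be expressed through
$\|u\|_{L^\infty(B_1)}$ in place of $\|u\|_{L^\infty(B_R)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\nu$ be the unit normal to $\Gamma$ pointing into $\Omega^+$. Apply
Theorem~\ref{thm2} in a small ball about $x_0$, after a dilation and with
$e_n=\nu(x_0)$. Since $u$ is continuous, \eqref{eq:expansion} extends to the points
of $\Gamma$. Thus $u^\pm$ is differentiable at $x_0$; call its gradient
$a^\pm(x_0)$.

Now assume the hypotheses of Theorem~\ref{thm1}. By the last paragraph of the
previous proof, \eqref{eq:expansion} holds at every $x_0\in\Gamma$ with the same
$R$ and $\sigma$. For $t>0$ small, independently of $x_0$, the ball of radius $t/2$
about $x_0\pm t\nu(x_0)$ lies in $\Omega^\pm\cap B_{2t}(x_0)$. The interior gradient
estimate in this ball gives
\[
\big|\nabla u\big(x_0\pm t\nu(x_0)\big)-a^\pm(x_0)\big|\leq C\sigma(2t).
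\]
Hence $a^\pm$ is a uniform limit of continuous functions on $\Gamma$, and so it is
continuous. Every $x\in\Omega^\pm$ close to $\Gamma$ has the form
$x_0\pm t\nu(x_0)$, where $x_0$ is a nearest point and $t=\dist(x,\Gamma)$.
Therefore $\nabla u(x)\to a^\pm(z)$ as $x\to z\in\Gamma$ within $\Omega^\pm$. On
$\overline\Omega\setminus\Gamma$, the function $u=v+(u-v)$ is $C^1$ by (A) and (B),
where $v$ is as in the proof of Theorem~\ref{thm1}.
\end{proof}

\end{document}
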